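\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The smallest group without functional equations]{The smallest
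  nilpotent group without local functional equations for
  pro-isomorphic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Berman and Klopsch found a torsion-free nilpotent group, of
  class~$4$ and Hirsch length~$25$, whose local pro-isomorphic zeta
  functions do not satisfy functional equations. We give an example of
  class~$3$ and Hirsch length~$6$ and prove that both numbers are
  optimal: functional equations hold for all groups of class at
  most~$2$, and for all groups of Hirsch length at most~$6$ that are
  not commensurable with our example. For each $h\ge 8$ we find
  examples of Hirsch length $h$ and of every class from $3$ to $h-1$.

  The main tool is a reciprocity law that describes the effect of
  inverting the prime on the local pro-isomorphic zeta functions of an
  arbitrary $\Z$-Lie lattice.
\end{abstract}

\maketitle

\section{Introduction}

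Let $\Gamma$ be a \emph{$\T$-group}, that is, a torsion-free finitely
generated nilpotent group. Among the Dirichlet series that Grunewald,
Segal and Smith~\cite{GSS} attached to $\Gamma$ is the
\emph{pro-isomorphic zeta function}
\[
\zeta^\wedge_\Gamma(s)=\sum_{\Delta}\lvert\Gamma:\Delta\rvert^{-s}
=\prod_p\zeta^\wedge_{\Gamma,p}(s).
\]
Here $\Delta$ runs over the finite index subgroups whose profinite
completion is isomorphic to that of $\Gamma$. The local factor at $p$
collects the subgroups of $p$-power index and is a rational function
in~$p^{-s}$. We say that $\Gamma$ \emph{satisfies local functional
  equations} if, for almost all primes $p$,
\begin{equation}\label{equ:FE}
  \zeta^\wedge_{\Gamma,p}(s)\vert_{p\to p^{-1}}
  =\pm p^{a-bs}\,\zeta^\wedge_{\Gamma,p}(s)
  \qquad\text{with } a,b\in\Z.
\end{equation}
The sign and the integers $a,b$ may depend on $p$. As in Voll's
work~\cite{Vo}, inverting $p$ includes inverting Frobenius eigenvalues;
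see Section~\ref{sec:reduction}. If the local factors are given by one
rational function in $p$ and $p^{-s}$, it is plain substitution.

Functional equations of this kind go back to Igusa~\cite{Ig}. They were
proved by du Sautoy and Lubotzky~\cite{dSL} and by Berman~\cite{Be}
under hypotheses on the algebraic automorphism group of the associated
Lie algebra, and recently by du Sautoy~\cite{dS} for quasi-split
reductive groups under a condition on a cone of cocharacters. In
class~$2$ they have been verified for various
families~\cite{BGS,BKO1,BKO2,MS}, including a group to which the
general theory does not apply~\cite{BKO2}. On the other hand, Berman
and Klopsch~\cite{BK} showed that \eqref{equ:FE} fails for a group of
class~$4$ and Hirsch length~$25$. To our knowledge this group and its
base extensions~\cite{BGS} are the only counterexamples on record.

In this paper we determine how small a counterexample can be.

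\begin{theorem}\label{thm:example}
  There is a $\T$-group $\Gamma_0$ of class $3$ and Hirsch length $6$
  such that, for all primes $p>3$,
  \[
  \zeta^\wedge_{\Gamma_0,p}(s)=
  \frac{1+p^{12-6s}-p^{20-10s}-p^{21-10s}}
  {(1-p^{8-4s})(1-p^{9-4s})(1-p^{12-6s})(1-p^{13-6s})}.
  \]
  It does not satisfy local functional equations.
\end{theorem}

\begin{theorem}\label{thm:optimal}
  \begin{enumerate}
  \item Every $\T$-group of class at most $2$ satisfies local
    functional equations.
  \item So does every $\T$-group of Hirsch length at most $6$ that is
    not abstractly commensurable with $\Gamma_0$.
  \item Let $3\le c<h$, and suppose that $h\ge 8$ or $h\ge c+3$. Then
    there is a $\T$-group of class $c$ and Hirsch length $h$ that does
    not satisfy local functional equations.
  \end{enumerate}
\end{theorem}

Thus counterexamples of class $c$ exist precisely for $c\ge3$, and
counterexamples of Hirsch length $h$ precisely for $h\ge6$. The theorem
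also decides the question for all pairs $(c,h)$ except $(5,7)$ and
$(6,7)$, which we leave open.

The proof rests on a reciprocity law that needs no hypotheses. Let
$\Lambda$ be a $\Z$-Lie lattice, put $\g=\Q\otimes\Lambda$ and
$L=\Z_p\otimes\Lambda$, and let $\zeta_{\Lambda,p}(s)$ be the sum of
$\lvert L:M\rvert^{-s}$ over all Lie sublattices $M\le L$ with
$M\cong L$. Among the gradings $\g=\bigoplus_{i\ge0}\g_i$ by
non-negative integers, choose one for which $\dim\g_0$ is least. Put
$L_0=\Z_p\otimes(\Lambda\cap\g_0)$ and
\[
\zeta^\circ_{\Lambda,p}(s)=
\sum_{M\cong L,\ M\subseteq L_0+pL}\lvert L:M\rvert^{-s}.
\]

\begin{theorem}\label{thm:reciprocity}
  For every $\Z$-Lie lattice $\Lambda$ there is an integer $a\ge0$ such
  that, for almost all primes $p$,
  \[
  \zeta_{\Lambda,p}(s)\vert_{p\to p^{-1}}
  =\pm p^{a}\,\zeta^\circ_{\Lambda,p}(s).
  \]
\end{theorem}

Hence \eqref{equ:FE} holds if and only if
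$\zeta^\circ_{\Lambda,p}/\zeta_{\Lambda,p}$ is a monomial in $p$ and
$p^{-s}$. A grading is \emph{positive} if $\g_0=0$, and its
\emph{weight} is $\sum_i i\dim\g_i$. If $\g$ has a positive grading,
then $\zeta^\circ_{\Lambda,p}$ counts the copies of $L$ inside $pL$. We
call $\g$ \emph{naturally graded} if it has a positive grading for
which $\g_1$ generates~$\g$.

\begin{theorem}\label{thm:graded}
  Suppose that $\g$ has a positive grading.
  \begin{enumerate}
  \item If $\g$ is naturally graded, then $\Lambda$ satisfies local
    functional equations, with $a$ and $b$ independent of $p$.
  \item Whenever $\Lambda$ satisfies local functional equations, the
    exponent $b$ is, for almost all $p$, the least weight of a positive
    grading of $\g$.
  \end{enumerate}
\end{theorem}

Part (2) gives the value of $b$ conjectured by Berman, Klopsch and
Onn~\cite[Section~1.2]{BKO2}, with gradings taken over $\Q$.

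Theorem~\ref{thm:reciprocity} is an analogue of Stanley's reciprocity
for rational cones, which underlies the treatment of reductive groups
in~\cite{dS}. Our proof adapts the method of Denef and Meuser~\cite{DM}.
In place of their homogeneity assumption we use a contracting
$\Gm$-action on the closure of a group of automorphisms.

After some preparation in Section~\ref{sec:reduction}, we prove
Theorems~\ref{thm:reciprocity}, \ref{thm:graded} and
\ref{thm:optimal}(1) in Section~\ref{sec:reciprocity}.
Section~\ref{sec:lattices} introduces a family of Lie lattices and
describes their automorphisms. In Section~\ref{sec:zeta} we deduce
Theorem~\ref{thm:example} and the case $h\ge c+3$ of
Theorem~\ref{thm:optimal}(3). Section~\ref{sec:small} and
Appendix~\ref{sec:appendix} deal with Hirsch length at most $6$, and
Section~\ref{sec:large} supplies the remaining examples.

\section{Reduction to $\Z$-Lie lattices and inversion of the
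  prime}\label{sec:reduction}

For a $\T$-group $\Gamma$, let $\Lambda$ be a Lie lattice of full rank
in its rational Malcev Lie algebra $\g$. Then
$\zeta^\wedge_{\Gamma,p}=\zeta_{\Lambda,p}$ for almost all $p$
by~\cite[Section~4]{GSS}. The class of $\Gamma$ is that of $\g$, and
its Hirsch length is $\dim\g$. Every finite-dimensional nilpotent
$\Q$-Lie algebra arises in this way, from exactly one abstract
commensurability class of $\T$-groups. We may therefore work with Lie
lattices throughout, and the validity of \eqref{equ:FE} depends only
on~$\g$. For Theorem~\ref{thm:example} we need a more precise statement,
contained in~\cite[Proposition~2.1]{BK}: if $\Lambda$ has class $3$,
then the Hausdorff series makes $12\Lambda$ into a $\T$-group $\Gamma$
of class $3$ with $\zeta^\wedge_{\Gamma,p}=\zeta_{\Lambda,p}$ for all
$p>3$.

Let $d=\dim\g$, and let $\bG\le\GL_d$ be the algebraic automorphism
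group of $\Lambda$, acting from the left. For a $\Q$-subgroup
$\bH\le\bG$ write $\bH(\Z_p)=\bH(\Q_p)\cap\GL_d(\Z_p)$ and
$H^+=\bH(\Q_p)\cap\Mat_d(\Z_p)$; in particular this defines $G^+$. The
sublattices $M\cong L$ are the $gL$ with $g\in G^+$, and they correspond
to the cosets $g\bG(\Z_p)$. Thus, as in~\cite[Proposition~3.4]{GSS},
\begin{equation}\label{equ:integral}
  \zeta_{\Lambda,p}(s)=\int_{G^+}\lvert\det g\rvert_p^s\,d\mu(g),
\end{equation}
where $\mu$ is the left Haar measure with $\mu(\bG(\Z_p))=1$. An
automorphism is integral, or congruent to $0$ modulo $p$, as soon as
its values on Lie generators of $L$ are. From now on we write
$t=p^{-s}$.

Next we make precise the inversion of $p$; compare~\cite{Vo,Ro}. Fix a
prime $\ell$. Let $R$ be the ring of functions
$p\mapsto\chi(\mathrm{Frob}_p)$, taken up to finitely many values, where
$\chi$ is a virtual character of continuous $\Q_\ell$-representations
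of $\mathrm{Gal}(\overline\Q/\Q)$ that are unramified outside a finite
set. By Chebotarev's theorem such a function determines $\chi$. Passing
to dual representations therefore defines a ring involution $*$ of $R$.
The ring $R$ contains the function $p$, with $p^*=p^{-1}$. For each
$\Q$-variety $V$ it contains $b_V(p)=\lvert V(\F_p)\rvert$, computed in
any integral model. Poincar\'e duality gives
\begin{equation}\label{equ:duality}
  b_V^*=p^{-\dim V}b_V\qquad
  \text{for $V$ smooth, projective and equidimensional.}
\end{equation}

Extend $*$ to $R[t^{\pm1}]$ by $t^*=t^{-1}$. Suppose that a family of
rational functions has the form $A/B$, where $A,B\in R[t^{\pm1}]$ and
both $B$ and $B^*$ are non-zero at almost all $p$. We put
$(A/B)\vert_{p\to p^{-1}}=A^*/B^*$. This does not depend on the choice
of $A$ and $B$, since $AB'=A'B$ implies $A^*B'^*=A'^*B^*$. We shall see
that $\zeta_{\Lambda,p}$ always has this form.

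For later use we record a standard consequence of Lang's theorem.

\begin{lemma}\label{lem:lift}
  Let a linear algebraic $\Q$-group $\bG$ act linearly on $\Q^m$, let
  $v\in\Q^m$ have a closed orbit, and let $\bH$ be the identity
  component of its stabiliser. For almost all $p$, every
  $g\in\bG(\Q_p)$ with $gv\in\Z_p^m$ lies in $\bG(\Z_p)\bH(\Q_p)$. The
  mirror statement holds for right actions.
\end{lemma}

\begin{proof}
  The orbit map $\bG/\bH\to\mathbb{A}^m$ is finite, and
  $\bG\to\bG/\bH$ is a torsor under the smooth connected group $\bH$.
  Both facts persist over $\Z_p$ for almost all $p$. By the first,
  $g\bH$ is a $\Z_p$-point of $\bG/\bH$. By the second, Lang's theorem
  and Hensel's lemma lift this point to $\bG(\Z_p)$.
\end{proof}

\section{The reciprocity law}\label{sec:reciprocity}

The grading chosen in the introduction defines a cocharacter
$\lambda\colon\Gm\to\bG$ over $\Q$, with $\lambda(\tau)$ acting on
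$\g_i$ as $\tau^i$. Its limit $e=\lambda(0)$ is the projection
onto~$\g_0$. Let $\bH$ be the identity component of
$\{g\in\bG\mid eg=e\}$; it contains the image of $\lambda$. For a
positive grading we have $e=0$ and $\bH=\bG^\circ$.

The next lemma uses standard arguments from the theory of algebraic
monoids; cf.~\cite{Pu}.

\begin{lemma}\label{lem:closed}
  The orbit $e\bG$ is closed in $\Mat_d$.
\end{lemma}

\begin{proof}
  We work over $\overline\Q$. The closure $X$ of $\bG$ in $\Mat_d$ is a
  monoid containing $e$. We claim that $\rk x\ge\rk e$ for all
  $x\in X$. After translating by $\bG$ we may assume that $x$ lies in
  the closure of $\bG^\circ$. Let $\bT$ be a maximal torus defined over
  $\Q$, and let $\bB\supseteq\bT$ be a Borel subgroup. The union of the
  conjugates of the closure $\overline\bB$ contains $\bG^\circ$, and it
  is closed because $\bG^\circ/\bB$ is complete. So we may assume that
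  $x\in\overline\bB$.

  Choose a basis in which $\bB$ is triangular and $\bT$ diagonal. The
  diagonal part of $x$ has rank at most $\rk x$ and lies in the toric
  variety $\overline\bT$. It is therefore a $\bT$-translate of $\nu(0)$
  for some cocharacter $\nu$ of $\bT$ with non-negative weights. The sum
  $\nu'$ of the Galois conjugates of $\nu$ defines a non-negative
  grading over $\Q$. Hence
  $\rk x\ge\rk\nu(0)\ge\rk\nu'(0)\ge\rk e$, as claimed.

  It follows that $eXe$ is a closed submonoid of $\GL(\g_0)$, and thus
  a group. Let $x$ belong to the closed set
  $eX=\{x\in X\mid ex=x\}$, and let $y$ be the inverse of $xe$ in
  $eXe$. Then $xy=e$, so $xX=eX$ and $x\bG$ is dense in $eX$. Orbits are
  open in their closures, so $eX$ is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
  We exclude finitely many primes as we go along. By
  Lemmas~\ref{lem:closed} and \ref{lem:lift} we have
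  $G^+=H^+\bG(\Z_p)$. So the sublattices $M\cong L$ are the $hL$ with
  $h\in H^+$, and they correspond to the cosets $h\bH(\Z_p)$. Since
  $eh=e$, the condition $hL\subseteq eL+pL$ is equivalent to
  $h\equiv e \pmod p$. Thus
  \begin{equation}\label{equ:H}
    \zeta_{\Lambda,p}=\int_{H^+}\lvert\det h\rvert_p^s\,d\mu(h),\qquad
    \zeta^\circ_{\Lambda,p}=\int_{h\in H^+,\ h\equiv e}
    \lvert\det h\rvert_p^s\,d\mu(h),
  \end{equation}
  where $\mu$ is now the normalised left Haar measure on $\bH(\Q_p)$.
  If $n=\dim\bH$ and $\omega\ne0$ is a left-invariant $n$-form on $\bH$
  over $\Q$, then $\mu=p^nb_\bH^{-1}\lvert\omega\rvert_p$.

  \emph{Step 1: explicit formulae.} Let $\overline\bH$ be the closure of
  $\bH$ in $\Mat_d$, and let $\Gm$ act on it by left multiplication
  through $\lambda$. The complement of $\bH$ is defined by $\det=0$.
  Functorial resolution of singularities~\cite[Chapter~3]{Ko} yields a
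  smooth $\Gm$-variety $Y$ and an equivariant projective morphism
  $\pi\colon Y\to\overline\bH$ over $\Q$ with the following properties:
  $\pi$ is an isomorphism over $\bH$, and $Y\setminus\bH$ is a simple
  normal crossings divisor. Its components $E_1,\dots,E_k$ are
  $\Gm$-stable, as $\Gm$ is connected. Write
  \[
  \mathrm{div}(\det\circ\pi)=\sum N_iE_i,\qquad
  \mathrm{div}(\pi^*\omega)=\sum(\nu_i-1)E_i,\qquad
  z_i=p^{-\nu_i}t^{N_i},
  \]
  with $N_i\ge1$ and $\nu_i\in\Z$. For $J\subseteq\{1,\dots,k\}$ put
  $E_J=\bigcap_{i\in J}E_i$, with $E_\varnothing=Y$, and
  $C_J=E_J\cap\pi^{-1}(e)$.

  We compute as Denef does in~\cite{De}, assuming that these data have
  good reduction at $p$. As $\pi$ is proper, it identifies $H^+$ with
  $Y(\Z_p)$ up to a null set. Suppose that $y\in Y(\F_p)$ lies on $E_i$
  exactly for $i\in I$. Its residue class is a polydisc $(p\Z_p)^n$ on
  which $\det$ and $\omega$ are monomial up to units. This class
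  contributes
  \[
  b_\bH^{-1}\prod_{i\in I}\frac{(p-1)z_i}{1-z_i}
  =b_\bH^{-1}\sum_{J\subseteq I}\prod_{i\in J}f_i,
  \qquad\text{where } f_i=\frac{pz_i-1}{1-z_i}.
  \]
  Summing over all $y$, respectively over those with $\pi(y)=e$, we get
  \begin{equation}\label{equ:Denef}
    \zeta_{\Lambda,p}=b_\bH^{-1}\sum_Jb_{E_J}\prod_{i\in J}f_i,\qquad
    \zeta^\circ_{\Lambda,p}=b_\bH^{-1}\sum_Jb_{C_J}\prod_{i\in J}f_i.
  \end{equation}
  Direct substitution shows that $f_i^*=p^{-1}f_i$.

  \emph{Step 2: inverting $b_{E_J}$.} For $x\in\overline\bH$ we have
  $ex=e$. So $\lambda(\tau)x$ is a polynomial in $\tau$ with constant
  term $e$, and it is constant only for $x=e$. Since $\pi$ is proper,
  every point of $E_J$ has a limit as $\tau\to0$, and the points with a
  limit as $\tau\to\infty$ are exactly those of $C_J$. The fixed locus
  lies in $C_J$, so its connected components $F_\alpha$ are projective.

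  The Bia{\l}ynicki-Birula theorem~\cite{BB,He} for smooth
  quasi-projective $\Gm$-varieties states the following. Each $F_\alpha$
  is smooth. The points whose limit at $0$ (respectively $\infty$) lies
  in $F_\alpha$ form a Zariski locally trivial affine space bundle over
  $F_\alpha$. Its rank $d_\alpha^+$ (respectively $d_\alpha^-$) is the
  number of positive (respectively negative) weights in the normal
  bundle. Consequently
  \[
  b_{E_J}=\sum_\alpha p^{d_\alpha^+}b_{F_\alpha},\qquad
  b_{C_J}=\sum_\alpha p^{d_\alpha^-}b_{F_\alpha},\qquad
  \dim F_\alpha+d_\alpha^++d_\alpha^-=n-\lvert J\rvert.
  \]
  Now \eqref{equ:duality} gives
  $b_{E_J}^*=p^{\lvert J\rvert-n}b_{C_J}$. This duality is familiar from
  the theory of semiprojective varieties~\cite{HRV}.

  \emph{Step 3: inverting $b_\bH$.} Let $r$ be the dimension of a maximal
  torus of $\bH$, and $a$ that of a maximal unipotent subgroup, over
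  $\overline\Q$. The variety $\mathcal B$ of Borel subgroups is smooth
  and projective of dimension $n-a-r$. By Lang's theorem $\bH$ has a
  Borel subgroup over $\F_p$, and
  $b_\bH=b_{\mathcal B}\,p^a\det(p-\Phi)$. Here $\Phi$ is the action of
  Frobenius on the character lattice of the abstract Cartan torus, a
  Galois module of rank $r$. We have
  $\det(p^{-1}-\Phi^{-1})=\pm p^{-r}\det(p-\Phi)$, and therefore
  $b_\bH^*=\pm p^{-n-a}b_\bH$.

  Applying $*$ to the first formula in \eqref{equ:Denef} now yields
  $\pm p^a$ times the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
  Here $e=0$. For (1), take a grading such that $\g_1$ generates $\g$,
  let $w$ be its weight, and let $\delta$ act on $\g_i$ as $p^i$. For
  almost all $p$ the Lie lattice $L$ is generated by its degree one part
  $L_1$, and $h\delta$ agrees with $ph$ on $L_1$. Hence
  \[
  \{h\in H^+\mid h\equiv0 \bmod p\}=H^+\delta.
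  \]
  Right translation by $\delta$ multiplies $\mu$ by $p^\kappa$, where
  $\kappa\in\Z$ is determined by the weights of the grading on the Lie
  algebra of $\bH$. So
  $\zeta^\circ_{\Lambda,p}=p^\kappa t^w\zeta_{\Lambda,p}$, and
  Theorem~\ref{thm:reciprocity} applies.

  For (2), note that $b$ is the degree of the lowest term of
  $\zeta^\circ_{\Lambda,p}$, and that the coefficient of this term is a
  power of $p$. Let $\bT$ be a maximal $\Q$-torus of $\bH$, split by the
  Galois number field $K$, and let $\bT\bU$ be a Borel subgroup over
  $K$. Let $w$ be the least weight of a positive grading of
  $K\otimes\g$ given by a cocharacter of $\bT$, and let $m$ be the number
  of cocharacters attaining it.

  For almost all $p$, the Iwasawa decomposition over a completion of $K$
  writes any $h\in\bH(\Q_p)$ as $\nu(p)uk$. Here $\nu$ is a cocharacter
  of $\bT$, the element $u$ lies in $\bU$, and $k$ is integral with
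  integral inverse. If $h\equiv0$, then the eigenvalues of $\nu(p)u$
  show that $\nu$ is positive. Thus $\zeta^\circ_{\Lambda,p}$ has no terms
  of degree less than $w$. It suffices to prove that $m=1$. For then the
  minimal cocharacter $\nu$ is defined over $\Q$, and $\nu(p)L$
  contributes a term of degree $w$.

  Choose a prime $q>\max\{m,w\}$ and a large prime $p\equiv1\pmod q$
  that splits completely in $K$. The computation of \eqref{equ:Denef} is
  equally valid with $\F_p[[z]]$ in place of $\Z_p$. The cosets in
  $\bH(\F_p((z)))/\bH(\F_p[[z]])$ have unique representatives $\nu(z)u$,
  where $u\in\bU(\F_p[z^{-1}])$ takes the value $1$ at $z^{-1}=0$. This
  follows from the Iwasawa decomposition and induction along a central
  series of $\bU$. So the coefficient of $t^w$ in
  $\zeta^\circ_{\Lambda,p}$ counts the pairs $(\nu,u)$ with $\nu$ minimal
  and $\nu(z)u\equiv0\pmod z$.

  For fixed $\nu$, these $u$ have degree less than $w$ in $z^{-1}$. They
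  are permuted by the substitutions $z\mapsto\theta z$ with
  $\theta\in\F_p$ and $\theta^q=1$, and $u=1$ is the only fixed point.
  The coefficient is thus congruent to $m$ modulo $q$. As it is a power
  of $p$, we conclude that $m=1$.
\end{proof}

A Lie algebra of class at most $2$ is naturally graded: take
$\g_2=[\g,\g]$ and let $\g_1$ be any complement. This proves
Theorem~\ref{thm:optimal}(1).

We finish this section by describing the effect of abelian direct
factors. Suppose that $\g$ has a positive grading and that its centre
$\z$ lies in $\g'=[\g,\g]$. For $k\ge0$ put
\[
\eta_k=\int_{G^+}\lvert\det g\rvert_p^s\,
\lvert\det(g\vert_\z)\rvert_p^{-k}\,d\mu(g),
\]
and let $\eta_k^\circ$ be the same integral over the $g\equiv0\pmod p$.

\begin{lemma}\label{lem:abelian}
  The automorphisms of $\g\oplus\Q^k$, over any extension field, are the
  maps $(y,v)\mapsto(gy+\psi v,\ \varphi y+Bv)$ with $g\in\bG$,
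  $B\in\GL_k$, $\varphi\in\Hom(\g/\g',\Q^k)$ and
  $\psi\in\Hom(\Q^k,\z)$. For almost all $p$, the quotients
  $\zeta^\circ_{\Lambda\oplus\Z^k,p}/\zeta_{\Lambda\oplus\Z^k,p}$ and
  $\eta_k^\circ/\eta_k$ differ by a monomial in $p$ and $t$.
\end{lemma}

\begin{proof}
  An automorphism preserves $\g'$ and the centre $\z\oplus\Q^k$. Its
  block $g$ is an endomorphism of $\g$ that is injective on
  $\g'\supseteq\z$, hence bijective. The stated description follows, and
  the determinant is $\det g\det B$. With $m=\dim\g/\g'$, a left Haar
  measure is
  \[
  \lvert\det B\rvert_p^{-m}\,\lvert\det(g\vert_\z)\rvert_p^{-k}\,
  d\mu(g)\,d\mu(B)\,d\varphi\,d\psi.
  \]
  Indeed, invariance is immediate for block diagonal automorphisms and
  for those of the form $1+\varphi_1$. Multiplication by $1+\psi_1$
  translates $\psi$ and replaces $g$ by $g+\psi_1\varphi$, which is a
  translation in each coset of the normal subgroup
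  $1+\Hom(\g/\g',\z)$ of $\bG$. These three types generate the group.

  Both integrals now split into four factors. The condition of vanishing
  modulo $p$ changes the factors for $B$, $\varphi$ and $\psi$ only by
  monomials.
\end{proof}

\section{The $\Z$-Lie lattices $\Lambda_c$ and their automorphism
  groups}\label{sec:lattices}

For $c\ge3$ let $\Lambda_c$ have the $\Z$-basis $x,y_1,\dots,y_c,u,v$,
with
\[
[x,y_i]=y_{i+1}\quad(1\le i<c),\qquad [u,v]=y_c,
\]
and all other brackets of basis elements zero, apart from those given
by antisymmetry. This is the central product of a filiform lattice and
the Heisenberg lattice. It has class $c$ and rank $c+3$. Giving
$x,y_1,u,v$ the degrees $1,1,1,c-1$ defines a positive grading.

Over a field of characteristic $0$, put $Y=\langle y_1,\dots,y_c\rangle$
and $W=\langle u,v\rangle$. Write $[w,w']=\langle w,w'\rangle y_c$ for
$w,w'\in W$. The derived algebra is $Y'=\langle y_2,\dots,y_c\rangle$.

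\begin{proposition}\label{pro:aut}
  The automorphisms of $\Lambda_c$ over this field are given by
  \begin{align*}
    x&\mapsto\alpha x+\xi+y', & y_1&\mapsto\beta y_1+y'',\\
    w&\mapsto Aw-\alpha^{-1}\langle\xi,Aw\rangle y_{c-1}+\psi(w)y_c
    &&(w\in W),
  \end{align*}
  where $\alpha,\beta\ne0$ and $A\in\GL(W)$ satisfy
  $\det A=\alpha^{c-1}\beta$, and where $\xi\in W$, $y'\in Y$,
  $y''\in Y'$ and $\psi\in W^*$ are arbitrary.
\end{proposition}

\begin{proof}
  An automorphism $g$ preserves the centraliser $Y+W$ of $Y'$ and the
  second centre $\langle y_{c-1},y_c\rangle+W$. So $gx$ is as stated,
  $gy_1=\beta y_1+y''+\xi'$ with $\xi'\in W$, and
  $gw=Aw+\varphi(w)y_{c-1}+\psi(w)y_c$. Moreover $\alpha$, $\beta$ and
  $A$ are invertible.

  The relation $[y_1,w]=0$ gives $\langle\xi',Aw\rangle=0$ for all $w$,
  so $\xi'=0$. Then $gy_i=(\alpha\ad x)^{i-1}gy_1$ lies in $Y$, and
  $gy_c=\alpha^{c-1}\beta y_c$. The relations $[u,v]=y_c$ and $[x,w]=0$
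  become $\det A=\alpha^{c-1}\beta$ and
  $\alpha\varphi(w)+\langle\xi,Aw\rangle=0$. All other relations hold
  automatically.
\end{proof}

Thus $\bG=\mathbf{S}\ltimes\bN$, where $\mathbf{S}\cong\Gm\times\GL_2$
is defined by $\xi=y'=y''=\psi=0$. The unipotent group $\bN$ is an affine
space with coordinates $\xi,y',y'',\psi$.

\section{Computation of the zeta function}\label{sec:zeta}

Write $g=hn$ with $h\in\mathbf{S}(\Q_p)$ and $n\in\bN(\Q_p)$. Then
$d\mu=dh\,dn$, where $dn$ is the Lebesgue measure in the coordinates of
$n$. Let $i$ and $j$ be the valuations of $\alpha$ and $\beta$. The
cosets $h\mathbf{S}(\Z_p)$ of integral elements correspond to triples
consisting of $i\ge0$, $j\ge0$ and a sublattice $A\Z_p^2\le\Z_p^2$ of
index $p^{(c-1)i+j}$. In terms of the parameters of $g$, we have
\begin{equation}\label{equ:density}
  dn=\bigl\lvert\det A\cdot\det(h\vert_Y)\cdot\det(h\vert_{Y'})\cdot
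  (\alpha^{c-1}\beta)^2\bigr\rvert_p^{-1}\,d\xi\,dy'\,dy''\,d\psi.
\end{equation}
The automorphism $g$ is integral if and only if all its parameters are
integral and
\begin{equation}\label{equ:xi}
  \langle\xi,Aw\rangle\in p^i\Z_p\qquad\text{for all }w\in\Z_p^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $c=3$. The factor in \eqref{equ:density} is $p^{12i+8j}$, and
  $\det g$ has valuation $6i+4j$. Suppose that $A$ has elementary
  divisors $p^k$ and $p^{2i+j-k}$, with $k\le 2i+j-k$. The second exponent
  is at least $i$, so the $\xi\in\Z_p^2$ satisfying \eqref{equ:xi} have
  measure $p^{-\max\{i-k,0\}}$.

  There are $1+p+\dots+p^j$ sublattices with $k\ge i$, and
  $(1+p^{-1})p^{2i+j-2k}$ sublattices for each $k<i$. Their total
  contribution is
  \[
  \frac{p^{j+1}-1}{p-1}+(1+p^{-1})\sum_{k=0}^{i-1}p^{i+j-k}
  =\frac{(p+1)p^{i+j}-p^j-1}{p-1}.
  \]
  Put $P=p^{12}t^6$ and $Q=p^8t^4$. By \eqref{equ:integral}, for every
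  prime $p$,
  \begin{align*}
    \zeta_{\Lambda_3,p}
    &=\sum_{i,j\ge0}\frac{(p+1)p^{i+j}-p^j-1}{p-1}\,P^iQ^j\\
    &=\frac{1+P-(1+p)PQ}{(1-P)(1-pP)(1-Q)(1-pQ)}.
  \end{align*}
  Taking for $\Gamma_0$ the group with underlying set $12\Lambda_3$
  gives the asserted formula. Inversion of $p$ replaces the numerator by
  $-pPQ(1+p-pQ-pPQ)$, over the same denominator. The lowest coefficient
  of this series is $-(1+p)p^{21}$, so \eqref{equ:FE} fails.
\end{proof}

\begin{proposition}\label{pro:family}
  For $c\ge3$ and $k\ge0$, the lattice $\Lambda_c\oplus\Z^k$ does not
  satisfy local functional equations.
\end{proposition}

\begin{proof}
  We use Lemma~\ref{lem:abelian}. The series $\eta_k$ has constant
  term~$1$. If $g\equiv0\pmod p$, then $i,j\ge1$ and
  $A\Z_p^2\subseteq p\Z_p^2$. So the lowest term of $\eta_k^\circ$ comes
  from $i=j=1$, where there are $1+p+\dots+p^{c-2}$ choices of
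  sublattice. For each of them, $g\equiv0$ holds exactly when
  $\xi,y',y'',\psi\equiv0$, because $\alpha^{-1}\langle\xi,Aw\rangle$ is
  then divisible by $p$. Thus each contributes the same power of $p$.
  Since $1+p+\dots+p^{c-2}$ is not a power of $p$, the quotient
  $\eta_k^\circ/\eta_k$ is not a monomial. Now apply
  Theorem~\ref{thm:reciprocity}.
\end{proof}

This proves Theorem~\ref{thm:optimal}(3) for $h\ge c+3$.

\section{Groups of Hirsch length at most $6$}\label{sec:small}

\begin{lemma}\label{lem:affine}
  Suppose that $\g$ has a positive grading. Suppose also that, for some
  homogeneous polynomial $f$, there is an isomorphism of $\Q$-varieties
  $z\mapsto g(z)$ from $\{z\in\mathbb{A}^n\mid f(z)\ne0\}$ onto
  $\bG^\circ$ such that
  \begin{enumerate}
  \item the entries of $g(z)$ are polynomials without constant term;
  \item for each $i$, a non-zero constant multiple of $z_i$ or of
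    $z_i^2$ is an entry of $g(z)$.
  \end{enumerate}
  Then $\Lambda$ satisfies local functional equations.
\end{lemma}

\begin{proof}
  For almost all $p$, the matrix $g(z)$ is integral exactly when
  $z\in\Z_p^n$, and congruent to $0$ exactly when $z\in p\Z_p^n$. The
  functions $\det g(z)$ and $\omega/dz$ are units of $\Q[z,f^{-1}]$. They
  are therefore constant multiples of products of powers of the
  irreducible factors of $f$, and so they are homogeneous. The
  substitution $z\mapsto pz$ in \eqref{equ:H} shows that
  $\zeta^\circ_{\Lambda,p}/\zeta_{\Lambda,p}$ is a monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(2)]
  De Graaf~\cite{dG} lists the nilpotent Lie algebras of dimension at
  most $6$ over any field of characteristic other than $2$. By inspection
  of his list over $\Q$, each is naturally graded or is one of
  \[
  L_{5,5},\quad L_{5,6},\quad L_{5,5}\oplus\Q,\quad L_{5,6}\oplus\Q,
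  \quad L_{6,10},\dots,L_{6,15},\quad L_{6,17},\quad L_{6,23},\quad
  L_{6,24}(\varepsilon),
  \]
  where $\varepsilon\in\Q$. Theorem~\ref{thm:graded}(1) covers the
  naturally graded ones, and $L_{6,10}\cong\Q\otimes\Lambda_3$. In
  Appendix~\ref{sec:appendix} we verify the hypotheses of
  Lemma~\ref{lem:affine} for all the others except the two direct sums.
  These inherit the hypotheses from $L_{5,5}$ and $L_{5,6}$: adjoin the
  entries of $B$, $\varphi$ and $\psi$ from Lemma~\ref{lem:abelian} as
  further coordinates.
\end{proof}

\section{Groups of large nilpotency class}\label{sec:large}

It remains to treat $c\in\{h-2,h-1\}$ for $h\ge8$. In these examples the
failure comes from the unipotent radical of $\bG$.

\begin{proposition}\label{pro:large}
  Let $2\le k<D$ with $k\nmid D$. Let $\g$ be a graded Lie algebra with
  basis $e_1,e_k,e_{k+1},\dots,e_m$, where $\deg e_i=i$, that is
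  generated by $x=e_1$ and $y=e_k$. Put $f_j=(\ad x)^jy$, and suppose that
  \begin{enumerate}
  \item[(a)] $f_D\ne0$, and $[f_0,f_1]$ is a non-zero multiple of
    $f_{k+1}$;
  \item[(b)] for $2\le w\le m-k$, there is a derivation with
    $x\mapsto0$ and $y\mapsto e_{k+w}$ if and only if $w>D$.
  \end{enumerate}
  Then, for every $l\ge0$, the lattices in $\g\oplus\Q^l$ do not satisfy
  local functional equations.
\end{proposition}

\begin{proof}
  By (a), the span of $e_k,\dots,e_m$ is the centraliser of
  $\gamma_2(\g)/\gamma_4(\g)$, so it is characteristic. Every
  automorphism therefore preserves the filtration by degree. By (a)
  again, a graded automorphism that multiplies $x$ by $\tau$ multiplies
  $y$ by $\tau^k$. Thus $\bG=\bN\rtimes\lambda(\Gm)$, where $\lambda$ is
  the grading cocharacter and $\bN$ is unipotent.

  Let $I$ be the ideal spanned by the $e_{k+w}$ with $w>D$. The
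  derivations of degree greater than $D$ that annihilate $x$ form the
  Lie algebra of a subgroup $\bN_I\le\bN$. By (b) it has dimension
  $\dim I$. It acts freely on $y+I$, and orbits of unipotent groups are
  closed, so it acts simply transitively. Also by (b), the stabiliser of
  $x$ in $\bN$ consists of the products $\exp(\sigma\ad x)v$ with
  $v\in\bN_I$.

  Let $p$ be large. Write $\lVert\cdot\rVert$ for the maximum norm with
  respect to the $e_i$, both on $\Q_p\otimes\g$ and on its quotient
  modulo $I$. Define
  \[
  B(n,r)=\{u\in\bN(\Q_p)\mid\lVert ux\rVert\le p^n,\
  \lVert uy+I\rVert\le p^r\}.
  \]
  This set is open, closed and a union of cosets $u\bN_I(\Q_p)$. Let
  $\beta(n,r)$ be the measure of its image in $\bN(\Q_p)/\bN_I(\Q_p)$.
  If $v\in\bN_I(\Q_p)$ has $vy=y+z$, then $uvx=ux$ and $uvy=uy+uz$. As
  $u$ acts unipotently on $I$, integration over $z$ gives
  \[
  \vol\{u\mid\lVert ux\rVert\le p^n,\ \lVert uy\rVert\le p^r\}
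  =p^{r\dim I}\beta(n,r).
  \]

  Now $g=u\lambda(\tau)$ sends $x$ to $\tau ux$ and $y$ to $\tau^kuy$.
  Its determinant, its determinant on the centre and the density of
  $\mu$ with respect to $du\,d\tau$ all have absolute values that are
  fixed powers of $\lvert\tau\rvert_p$. Summing over the valuation of
  $\tau$, we find monomials $T$ and $T'$ in $p$ and $t$, with $T$ of
  positive degree in $t$, such that
  \[
  \eta_l=\sum_{n\ge0}\beta(n,kn)T^n,\qquad
  \eta_l^\circ=T'\sum_{n\ge0}\beta(n,kn+k-1)T^n.
  \]
  By Lemma~\ref{lem:abelian} and Theorem~\ref{thm:reciprocity}, it
  suffices to show that these two sums have the same constant term but
  are not equal.

  Suppose that $ux$ is integral. By Lemma~\ref{lem:lift} we can write
  $u=u_0\exp(\sigma\ad x)v$ with $u_0\in\bN(\Z_p)$ and
  $v\in\bN_I(\Q_p)$. Then
  $\lVert uy+I\rVert=\max\{1,\lvert\sigma\rvert_p^D\}$. Since $D>k$, this
  shows that $B(0,k-1)=B(0,0)$.

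  Finally, let $n=\lfloor D/k\rfloor$, so that $kn<D\le kn+k-1$. The open
  set $B(n,kn+k-1)\setminus B(n,kn)$ contains $\exp(p^{-1}\ad x)$. Hence
  $\beta(n,kn+k-1)>\beta(n,kn)$.
\end{proof}

To verify (b) we use two observations. First, a derivation with
$x\mapsto0$ and $y\mapsto f_w$ sends each $f_j$ to $f_{j+w}$. In view of
(a), its existence forces the vanishing of
\begin{align*}
  \Delta_w&=(\ad x)^w[f_0,f_1]-[f_w,f_1]-[f_0,f_{w+1}]\\
  &=w[f_1,f_w]+\sum_{2\le j<(w+1)/2}
  \left(\tbinom wj-\tbinom w{j-1}\right)[f_j,f_{w+1-j}],
\end{align*}
where $w\ge2$ and the second line follows from the Leibniz rule. Second,
if $2k+1+w>m$, then any linear map of degree $w$ that annihilates $x$
and commutes with $\ad x$ is a derivation, for reasons of degree. In the
examples below such a map is given by $f_j\mapsto(\ad x)^je_{k+w}$, and
by zero on the other basis elements.

\emph{Class $h-1$, for $h=8$ and $h\ge10$.} For even $h$ put $k=2$, and
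for odd $h$ put $k=(h-5)/2$. Put $m=k+h-2$ and $D=m-2k-1$. Then $D=h-5$
or $D=k+2$ respectively, so that $k<D$ and $k\nmid D$. Define
$[e_i,e_j]=(j-i)e_{i+j}$, with $e_i=0$ for $i>m$. This subquotient of the
Witt algebra has dimension $h$ and class $h-1$. Each $f_j$ with
$j\le h-2$ is a positive multiple of $e_{k+j}$. For $2\le w\le D$, every
term of $\Delta_w$ is thus a positive multiple of $e_{2k+1+w}\ne0$. So
(a) and (b) hold.

\emph{Class $8$ and dimension $9$.} Take the basis $x,f_0,\dots,f_7$, of
degrees $1,\dots,9$. Put $[x,f_j]=f_{j+1}$ and
$[f_i,f_j]=c_{ij}f_{i+j+2}$, where $f_j=0$ for $j>7$ and
\[
(c_{01},\dots,c_{05})=(1,1,-3,-7,-3),\qquad
(c_{12},c_{13},c_{14})=(4,4,-4),\qquad c_{23}=8.
\]
The Jacobi identity amounts to $c_{ij}=c_{i+1,j}+c_{i,j+1}$ for
$i+j\le4$, together with $c_{12}c_{05}-c_{02}c_{14}+c_{01}c_{23}=0$;
these hold. We have $\Delta_2=8f_5$, $\Delta_3=12f_6$ and
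$\Delta_4=(4c_{14}+2c_{23})f_7=0$. For reasons of degree, the vanishing
of $\Delta_4$ is the only condition for $x\mapsto0$,
$f_j\mapsto f_{j+4}$ to be a derivation. So (a) and (b) hold with $k=2$
and $D=3$.

\emph{Class $6$ and dimension $8$.} Take the basis
$x,f_0,\dots,f_4,e_7,e_8$, of degrees $1,\dots,8$, with the non-zero
brackets
\begin{gather*}
  [x,f_j]=f_{j+1}\ \ (j\le3),\qquad [x,e_7]=e_8,\qquad
  [f_0,f_1]=f_3,\qquad [f_0,f_2]=f_4,\\
  [f_1,f_2]=-[f_0,f_3]=e_7,\qquad [f_1,f_3]=e_8,\qquad
  [f_0,f_4]=-2e_8.
\end{gather*}
The map $\ad x$ is a derivation, and the other instances of the Jacobi
identity hold for reasons of degree. The terms $\gamma_5$ and $\gamma_6$
of the lower central series are $\langle f_4,e_7,e_8\rangle$ and
$\langle e_8\rangle$, so the class is $6$. Here $\Delta_2=2e_7$ and
$\Delta_3=3e_8$, and again (a) and (b) hold with $k=2$ and $D=3$.

Proposition~\ref{pro:large} with $l=0$ now provides the pairs $(h-1,h)$
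for all $h\ge8$, and the pair $(6,8)$. With $l=1$ it provides
$(h-2,h)$ for all $h\ge9$. This completes the proof of
Theorem~\ref{thm:optimal}.

\appendix

\section{Automorphism groups in dimensions $5$ and
  $6$}\label{sec:appendix}

The table describes $\bG^\circ$ for the Lie algebras needed in
Section~\ref{sec:small}. The symbol $ij|k$ stands for $[x_i,x_j]=x_k$.
We list the coordinates of the images of $x_1$, of $x_2$ and, where there
is one, of the third generator. The letters $\sigma,\tau,\rho,\rho'$ and
the individual asterisks are independent parameters, subject only to
invertibility. This means that $f\ne0$, where $f$ is $\sigma$,
$\sigma\tau$ or, in the last row, $\sigma^2-\varepsilon\rho^2$.

{\small
\[
\begin{array}{l|l|l}
  L_{5,5}&12|3,\ 13|5,\ 24|5&(\sigma,\rho,*,*,*),\ (0,\tau,*,*,*),\\
  &&x_4\mapsto(0,0,-\sigma\rho,\sigma^2,*)\\ \hline
  L_{5,6}&12|3,\ 13|4,\ 14|5,\ 23|5&(\sigma,*,*,*,*),\ (0,\sigma^2,*,*,*)\\ \hline
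  L_{6,11}&12|3,\ 13|4,\ 14|6,&(\sigma,\rho,*,*,*,*),\ (0,\sigma^2,*,*,*,*),\\
  &23|6,\ 25|6&x_5\mapsto(0,0,0,-\sigma^2\rho,\sigma^3,*)\\ \hline
  L_{6,12}&12|3,\ 13|4,\ 14|6,\ 25|6&(\sigma,\rho,*,*,*,*),\ (0,\tau,*,*,*,*),\\
  &&x_5\mapsto(0,0,0,-\sigma^2\rho,\sigma^3,*)\\ \hline
  L_{6,13}&12|3,\ 13|5,\ 24|5,&(\sigma,\rho,\rho',0,*,*),\ (0,\tau,*,0,*,*),\\
  &15|6,\ 34|6&x_4\mapsto(0,0,-\sigma\rho,\sigma^2,-\sigma\rho',*)\\ \hline
  L_{6,14}&12|3,\ 13|4,\ 14|5,&(\sigma,0,*,*,*,*),\\
  &23|5,\ 25|6,\ 43|6&(0,\sigma^2,\sigma\rho,\rho^2/2,*,*)\\ \hline
  L_{6,15}&12|3,\ 13|4,\ 14|5,&(\sigma,0,*,*,*,*),\\
  &23|5,\ 15|6,\ 24|6&(0,\sigma^2,*,*,*,*)\\ \hline
  L_{6,17}&12|3,\ 13|4,\ 14|5,&(\sigma,*,*,*,*,*),\\
  &15|6,\ 23|6&(0,\sigma^3,*,*,*,*)\\ \hline
  L_{6,23}&12|3,\ 13|5,\ 14|6,\ 24|5&(\sigma,*,*,*,*,*),\ (0,\tau,*,*,*,*),\\
  &&x_4\mapsto(0,0,*,\sigma^2,*,*)\\ \hline
  L_{6,24}(0)&12|3,\ 13|5,\ 23|6,\ 24|5&(\sigma,0,*,*,*,*),\ (*,\tau,*,*,*,*),\\
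  &&x_4\mapsto(0,0,0,\sigma^2,*,*)\\ \hline
  L_{6,24}(\varepsilon),&12|3,\ 13|5,\ 23|6,\ 24|5,
  &(\sigma,\varepsilon\rho,*,*,*,*),\ (\rho,\sigma,*,*,*,*),\\
  \varepsilon\ne0&[x_1,x_4]=\varepsilon x_6
  &x_4\mapsto(0,0,0,\sigma^2-\varepsilon\rho^2,*,*)
\end{array}
\]
}

The images of the other basis elements are brackets of those listed.
Conditions (1) and (2) of Lemma~\ref{lem:affine} can therefore be read
off. Putting $\tau=\sigma$ and all other parameters equal to $0$ gives a
positive grading in each row.

To derive the table, denote the images of the generators by $(a_i)$,
$(b_i)$ and $(c_i)$. Except in $L_{6,24}(\varepsilon)$, the span of
$x_2,x_3,\dots$ is the centraliser of $\gamma_2/\gamma_4$, so $b_1=0$.
The third generator lies in a proper term of the upper central series.
This gives $c_1=c_2=0$, and also $c_3=0$ for $L_{6,11}$ and $L_{6,12}$.
Substituting into the multiplication table leaves exactly the following
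conditions.

In $L_{5,5}$ and $L_{6,23}$, the relation $[x_2,x_4]=[x_1,x_3]$ gives
$c_4=a_1^2$. In $L_{5,5}$, the relation $[x_1,x_4]=0$ also gives
$a_1c_3+a_2c_4=0$. The value of $[x_2,x_3]$ gives $b_2=a_1^2$ in
$L_{5,6}$ and $L_{6,11}$, and $b_2=a_1^3$ in $L_{6,17}$. In $L_{6,11}$
and $L_{6,12}$, the relations $[x_2,x_5]=x_6$ and $[x_1,x_5]=0$ give
$c_5=a_1^3$ and $a_1c_4+a_2c_5=0$.

The algebra $L_{6,13}$ is a central extension of $L_{5,5}$, and
$L_{6,14}$ and $L_{6,15}$ are central extensions of $L_{5,6}$. So the
only new conditions come from coefficients of $x_6$. In $L_{6,13}$, the
relations $[x_2,x_3]=0$, $[x_2,x_4]=[x_1,x_3]$ and $[x_1,x_4]=0$ give in
turn $b_4=0$, $a_4=0$ and $c_5=-a_1a_3$. In $L_{6,14}$, the relations
$[x_1,x_5]=0$ and $[x_2,x_3]=[x_1,x_4]$ give $a_2=0$ and
$2a_1^2b_4=b_3^2$. In $L_{6,15}$, the relation $[x_2,x_3]=[x_1,x_4]$ gives
$a_2=0$.

Finally, consider $L_{6,24}(\varepsilon)$, whose second centre
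$\langle x_3,\dots,x_6\rangle$ is abelian. On $V=\langle x_1,x_2\rangle$
define $J$ by $Jx_1=\varepsilon x_2$ and $Jx_2=x_1$, so that
$[v,x_4]=[Jv,x_3]$ for $v\in V$. If $A\in\GL(V)$ is the map induced
modulo the second centre, then the only condition is
\[
c_3+c_4J=\det(A)\,AJA^{-1}.
\]
Taking traces gives $c_3=0$. For $\varepsilon=0$ the condition then says
that $a_2=0$ and $c_4=a_1^2$. For $\varepsilon\ne0$, squaring gives
$c_4=\pm\det A$. On the identity component the sign is positive, and $A$
commutes with $J$, so that $A=\sigma+\rho J$.

\end{document}
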